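\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Aa}{\mathbb{A}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Oo}{\mathcal{O}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tow}{tow}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Polynomial injections and $\Cc(T)$]{Polynomial injections and the decision problem for $\Cc(T)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 12L05, 14G05; Secondary 03D15, 11U05, 14H05}
\keywords{Function fields, polynomial injections, decision problems, pairing functions}

\begin{abstract}
We show that the first-order theory of $\Cc(T)$ has no elementary decision procedure: any procedure must use, infinitely often, a number of steps exceeding a tower of exponentials whose height is linear in the length of the sentence. Whether there is a procedure at all remains open. The main point is a positive answer to Friedman's injection question over all function fields of characteristic $0$, with a degree that does not depend on the field. If $K$ is the function field of a complex curve, some polynomial of degree $11$ is injective from $K\times K$ to $K$, and no polynomial of degree $\leq 4$ is. For an arbitrary function field, degree $253$ suffices.
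\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

The {\it decision problem} for a field $K$ asks for an algorithm that tells which first-order sentences of the language of rings are true in $K$. For $K=\Cc$ there is one, by quantifier elimination, and it is {\it elementary}: its running time is bounded by a fixed iterate of the exponential function. For many function fields there is none. This is so for $k(T)$ with $k$ formally real \cite{Rob64}, for $\Cc(T_1,T_2)$ \cite{KR92} and for all function fields of positive characteristic \cite{ES17}.

The field $\Cc(T)$ is the classical open case. The usual ways of encoding arithmetic meet real obstacles there. Koll\'ar \cite{Kol08} showed that $\Cc[T]$ is not a diophantine subset. Scanlon \cite{Sca25} showed that $\Cc$ with the set of CM $j$-invariants, a structure definable in $\Cc(T)$, is decidable. In the other direction, $\Cc(T)$ was recently found to be unstable \cite{DF26}, \cite{CFTY26}. None of these results excludes that $\Cc(T)$, like $\Cc$, has an elementary decision procedure.

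\vskip 2.5mm
\noindent
1.1. {\bf A lower bound.} We exclude this. Set $\tow(0)=1$ and $\tow(n+1)=2^{\tow(n)}$.
\vskip 1mm

\noindent
(*) {\it There is a constant $c>0$ such that any decision procedure for $\Cc(T)$ takes, for infinitely many $\ell$, more than $\tow(\lfloor c\ell\rfloor)$ steps on some sentence of length $\leq \ell$.}
\vskip 1mm

\noindent
The same holds for every function field of characteristic $0$, with the same constant and the same family of sentences (theorem \ref{thm:lower}). This covers $\overline\Qq(T)$ and the function fields of all complex curves. We do not prove that any of these fields is undecidable.

\vskip 2.5mm
\noindent
1.2. {\bf Polynomial injections.} Statement (*) comes from a diophantine result. H.~Friedman asked whether some polynomial defines an injection $\Qq\times\Qq\to\Qq$, and Zagier proposed $X^7+3Y^7$. Cornelissen \cite{Cor99} derived a positive answer from a $4$-term $abc$ conjecture, and Poonen \cite{Poo10} from the Bombieri--Lang conjecture; see also \cite{Pas20}. Cornelissen also treated certain function fields unconditionally, with polynomials $X^m+tY^m$. These are never injective when $m\geq 2$ and the constants are algebraically closed, which is the case that matters for \S 1.1.

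We answer the question for all function fields of characteristic $0$, with an absolute bound on the degree (theorem \ref{thm:injection}). In particular:
\vskip 1mm

\noindent
(**) {\it if $K$ is the function field of a complex curve, of any genus, the least degree of a polynomial injection $K\times K\to K$ lies between $5$ and $11$.}
\vskip 1mm

\noindent
The upper bound adapts the variational method of Clemens, Ein and Voisin for curves on very general hypersurfaces \cite{Cle86}, \cite{Ein88}, \cite{Voi96} to the special threefolds $f(X,Y)=f(X',Y')$. It needs transcendental constants. For arbitrary constants we use instead sums of high powers, the Wronskian inequality and a dimension count.

\vskip 2.5mm
\noindent
1.3. {\bf Short definitions of long sets.} That an injective binary function forces a non-elementary theory is a theorem of Ferrante and Rackoff \cite[chap.~8]{FR79}; see also \cite{CH90}. We run a version of their argument inside the field, because it then gives more. A formula of length $O(n)$ defines in $\Cc(T)$ an interval of integers of size $>\tow(n)$, and another one defines the polynomials up to the corresponding degree (corollary \ref{cor:short}). Short definitions of intervals of integers go back to Fischer and Rabin \cite{FiRa74}, who reach doubly exponential size in the real numbers.

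\vskip 3mm

In \S \ref{sec:main} we state our two tools, the injection theorem \ref{thm:injection} and the coding theorem \ref{thm:coding}, and deduce the other results from them. The injection theorem is proved in \S \ref{sec:complex} for complex curves and in \S \ref{sec:general} in general. The coding theorem is proved in \S \ref{sec:coding}. The appendix \S \ref{sec:appendix} contains three classical results in the form we use.

\vskip 3mm
\noindent
{\sc Basic terminology.} All fields are of characteristic $0$. A \textit{\textbf{function field}} is a finitely generated extension $K/k$ of transcendence degree $\geq 1$. A polynomial $f\in K[X,Y]$ is \textit{\textbf{injective}} if the induced map $K\times K\to K$ is. Degrees of polynomials are total degrees.

Let $B$ be a smooth projective connected curve over an algebraically closed field $k$ and $S\subset k(B)$ a finite set, not contained in $\{0\}$. The $\Oo_B$-submodule of $k(B)$ generated by $S$ is an invertible sheaf. Its degree
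\[ -\sum_{b\in B}\ \min_{s\in S}\ \ord_b(s) \]
is called the \textit{\textbf{height}} of $S$. It is $\geq 0$, and it is $0$ only if the non-zero elements of $S$ are proportional over $k$.

\textit{\textbf{Formulas}} are written over a fixed finite alphabet, with the usual connectives including $\leftrightarrow$. The \textit{\textbf{length}} of a formula is its number of symbols. An \textit{\textbf{algorithm}} is a deterministic Turing machine.

\section{Main results} \label{sec:main}

\subsection{The injection theorem}
For $n\geq 1$ and ${\bf a}=(a_0,\ldots,a_5)\in K^6$, set
\[ f_{{\bf a},n}(X,Y)=\sum_{j=0}^{2}\Big(a_j\,(X+j)^n+a_{j+3}\,(Y+j)^n\Big). \]

\begin{theorem} \label{thm:injection}
{\rm (a)} Let $K$ be the function field of a complex curve $B$ and $u\in K\setminus\Cc$. Let $k_0\subset \Cc$ be a countable algebraically closed field over which $B$ and $u$ are defined. Let $f_0,\ldots,f_4\in\Cc[X,Y]$ be polynomials of degree $11$ whose coefficients, taken all together, are algebraically independent over $k_0$. Then
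\[ f=f_0+uf_1+u^2f_2+u^3f_3+u^4f_4 \]
is injective over $K$.
\vskip 1mm

\noindent
{\rm (b)} Over such a field $K$, no polynomial of degree $\leq 4$ is injective.
\vskip 1mm

\noindent
{\rm (c)} For every field $k$ and ${\bf a}=(1,T,\ldots,T^5)$, the polynomial $f_{{\bf a},121}$ is injective over $k(T)$.
\vskip 1mm

\noindent
{\rm (d)} For every function field $K$, there exists ${\bf a}\in K^6$ such that $f_{{\bf a},253}$ is injective over $K$.
\end{theorem}

We do not know the exact least degree over $\Cc(T)$.

\subsection{The coding theorem}
Define integers $N_n$ by $N_0=2$ and $N_{n+1}=2^{N_n}-1$. By induction, $N_n>\tow(n)$. We view
$I_n=\{0,1,\ldots,N_n\}$
as a subset of every field.

\begin{theorem} \label{thm:coding}
Add a binary function symbol $\langle\ ,\ \rangle$ to the language of rings. There are formulas $A_n(v,i,x)$, $n\geq 0$, of length $O(n+1)$ and computable in time polynomial in $n$, with the following properties in every field $K$ on which $\langle\ ,\ \rangle$ is injective:
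\vskip 1mm

\noindent
{\rm (i)} $A_n(v,i,x)$ implies $i\in I_n$,

\noindent
{\rm (ii)} given $v$ and $i$, at most one $x$ satisfies $A_n(v,i,x)$,

\noindent
{\rm (iii)} for every map $F:I_n\to K$, there exists $v\in K$ such that $A_n(v,i,F(i))$ holds for all $i\in I_n$.
\vskip 1mm

\noindent
Furthermore the atomic formulas occurring in the $A_n$ belong to a fixed finite set.
\end{theorem}

Thus $I_n$ is defined by $\exists v\,\exists x\ A_n(v,i,x)$, and $N_n$ is the only $j\in I_n$ with $j+1\notin I_n$. One can quantify over maps $I_n\to K$ and, by coding a sequence of codes, over maps $I_n\times I_n\to K$.

We return to the language of rings as follows. In a formula $\varphi$ built from the $A_n$, replace $\langle\ ,\ \rangle$ by the general polynomial $p$ of degree $\leq 253$, whose coefficients are new variables. Then form
\[ \varphi^\ast:\quad \hbox{``there exist coefficients such that $p$ is injective and $\varphi$ holds''.} \]
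The last assertion of theorem \ref{thm:coding} ensures that the length of $A_n$ remains $O(n+1)$. By theorem \ref{thm:injection} (d), every function field has an injective $p$. Hence, if $\varphi$ defines the same set for all choices of the injection, $\varphi^\ast$ defines this set in every function field.

\subsection{Short definitions}

\begin{corollary} \label{cor:short}
{\rm (a)} For $n\geq 1$, one formula of length $O(n)$ without parameters defines $I_n$ in all function fields.
\vskip 1mm

\noindent
{\rm (b)} In $\Cc(T)$, formulas of length $O(n)$ with the parameter $T$ define the set of polynomials of degree $\leq N_n$ and the set of rational functions of degree $\leq N_n$ with no pole at $0$.
\end{corollary}

\begin{proof}
Statement (a) was just explained. For (b), recall that $\Cc$ is defined in $\Cc(T)$ by $\exists y\ (x^3+y^3=1)$, as this curve has genus $1$. An element $x$ is a polynomial of degree $\leq N_n$ if and only if there is a map $F:I_n\to\Cc(T)$ with
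\[ F(0)\in\Cc,\qquad F(j+1)-T\,F(j)\in\Cc\ \ (j<N_n),\qquad F(N_n)=x. \]
The second set consists of the quotients $P/Q$ where $Q=1+TR$ and $P$, $Q$, $R$ are polynomials of degree $\leq N_n$. These descriptions use $A_n$ a bounded number of times.
\end{proof}

\subsection{The lower bound}

\begin{theorem} \label{thm:lower}
There is a constant $c>0$ with this property. Consider an algorithm that accepts the sentences true in all function fields and rejects the sentences false in all function fields. Then, for infinitely many $\ell$, it takes more than $\tow(\lfloor c\ell\rfloor)$ steps on some sentence of length $\leq\ell$ of one of these two kinds.

In particular no function field has an elementary decision procedure.
\end{theorem}

\begin{proof}
Take the set of words $\Lambda$, the machine $M$ and the integer $\ell_0$ given by the time hierarchy theorem (\S \ref{sec:appendix}). The blank symbol is $0$. We describe a configuration of $M$ by giving each cell a label, from a fixed finite set of integers, which records its symbol and, if the head is there, the state. We agree that halting configurations repeat. The label of a cell at time $s+1$ is then a fixed function of the labels of this cell and its neighbours at time $s$.

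Let $\omega=\omega_0\cdots\omega_{\ell-1}$ be a word in the letters $1,2$, with $\ell\geq 1$. Set $n=\ell+\ell_0$ and $q=\sum_j\omega_j3^j$. As $N_n>\tow(n)$, the computation of $M$ on $\omega$ only involves times and cells $<N_n$. Let $\varphi_\omega$ say that there exist maps $F:I_n\to K$ and $H:I_n\times I_n\to K$ such that
\vskip 1mm

\noindent
(1) $F(0)=q$, $F(N_n)=0$, and $F(j)-3F(j+1)\in\{0,1,2\}$ for $j<N_n$,

\noindent
(2) $H(0,\cdot)$ is the initial configuration with the symbol $F(j)-3F(j+1)$ in cell $j<N_n$ and a blank in cell $N_n$,

\noindent
(3) for $s<N_n$, $H(s+1,\cdot)$ follows from $H(s,\cdot)$ by the local rule, cells beyond $N_n$ being regarded as blank,

\noindent
(4) some $H(s,j)$ is a label containing the accepting state.
\vskip 1mm

\noindent
By uniqueness of the expansion of $q$ in base $3$, (1) and (2) say that the tape initially holds $\omega$. Then (3) determines $H$. Therefore $\varphi_\omega^\ast$ is true in all function fields if $\omega\in\Lambda$, and is false in all of them otherwise.

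The number of occurrences of $A_n$ in $\varphi_\omega$ does not depend on $\omega$, and Horner's rule writes $q$ as a term of length $O(\ell)$. So $\varphi_\omega^\ast$ has length $\leq C\ell$ for some integer $C$, and it is computable in polynomial time. Take $c=1/C$. An algorithm contradicting the statement would decide $\Lambda$ in time $O(\tow(\ell))$, which is impossible.
\end{proof}

\begin{remark}
Eliminating $\leftrightarrow$ from a sentence costs at most one exponential. The last assertion of theorem \ref{thm:lower} is therefore independent of our choice of connectives.
\end{remark}

\subsection{Algebraic closure}
Junker and Koenigsmann \cite{JK10} call a field {\it slim} if the model-theoretic algebraic closure of each subfield equals its relative algebraic closure.

\begin{corollary}
The field $\Cc(T)$ is not slim.
\end{corollary}

\begin{proof}
Let $x,y\in\Cc$ be algebraically independent over $\Qq$ and let $z$ be the value at $(x,y)$ of the polynomial from theorem \ref{thm:injection} (c). Then $x$ and $y$ are definable from $T$ and $z$. They are not both algebraic over $\Qq(T,z)$, since $\Qq(T,x,y)$ has transcendence degree $3$.
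\end{proof}

\section{Function fields of complex curves} \label{sec:complex}

We prove theorem \ref{thm:injection} (a) in \S \ref{ssec:model}--\ref{ssec:conclusion}, and (b) in \S \ref{ssec:quartic}. We may assume that $B$ is smooth and projective.

Retain the notation of (a) and assume that $f(P)=f(Q)$ for two distinct points $P=(x,y)$ and $Q=(x',y')$ of $K^2$. We will attach to $(P,Q)$ a vector bundle ${\mathcal N}$ of rank $3$ on $B$ and obtain incompatible upper and lower bounds for its degree.

Let $\gamma\geq 1$ be the height of $\{1,u\}$ and $h\geq 0$ the height of $\{1,x,y,x',y'\}$. Let $E\subset K[X,Y]$ be the $\Cc$-vector space with basis the elements $u^im$, where $0\leq i\leq 4$ and $m$ is a monomial of degree $\leq 11$. Thus $f\in E$. For $\delta\in E$, set
\[ \Phi(\delta)=\delta(P)-\delta(Q)\in K. \]

\subsection{A model for the space of pairs} \label{ssec:model}
On $\Pp^4$, with coordinates $(X:Y:X':Y':W)$, consider the linear system spanned by the forms
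\[ G_m=W^{11-\deg m}\,\big(m(X,Y)-m(X',Y')\big),\qquad 1\leq\deg m\leq 11. \]
Let $Z_1$ be the plane $X'=X$, $Y'=Y$. For each $11$th root of unity $\zeta\neq 1$, let $Z_\zeta$ be the line $W=0$, $X'=\zeta X$, $Y'=\zeta Y$. These eleven linear subspaces are pairwise disjoint.

\begin{lemma} \label{lem:base}
The base scheme of this linear system is the reduced union of the $Z_\zeta$, $\zeta^{11}=1$.
\end{lemma}

\begin{proof}
All $G_m$ vanish on this union. Where $W\neq 0$, the forms with $m=X$ and $m=Y$ generate the ideal of $Z_1$. At a base point with $W=0$, each monomial of degree $11$ takes the same value at $(X,Y)$ and at $(X',Y')$. Hence $(X',Y')=\zeta(X,Y)\neq (0,0)$ with $\zeta^{11}=1$. Say $X\neq 0$ there.

Near this point $X^{11}-X'^{11}$ is a unit times $X'-\zeta X$. Modulo the latter, $X^{10}Y-X'^{10}Y'$ is a unit times $Y'-\zeta Y$. This settles the case $\zeta=1$. If $\zeta\neq 1$, the form $W(X^{10}-X'^{10})$ is in addition a unit times $W$.
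\end{proof}

Let $Z$ be the blow-up of $\Pp^4$ along the base scheme. It is smooth and defined over $k_0$. Denote the exceptional divisors by $D_\zeta$ and the pull-back of a hyperplane by $H$. The moving part of the linear system is base point free. Its class $J$ and the canonical class are
\[ J=11H-D_1-\sum_{\zeta\neq 1}D_\zeta,\qquad K_Z=-5H+D_1+2\sum_{\zeta\neq 1}D_\zeta . \]

The point $(x:y:x':y':1)$ is not a base point. It defines a morphism $w:B\to Z$ whose image lies in no $D_\zeta$, and $\deg w^\ast H=h$. Let ${\mathcal T}$ be the pull-back by $w$ of the tangent bundle of $Z$. As $J+K_Z-6H$ is the sum of the $D_\zeta$ with $\zeta\neq1$, we have
\begin{equation} \label{eq:J}
\deg w^\ast J-\deg{\mathcal T}\geq 6h .
\end{equation}
Note that $\deg w^\ast J$ is the height of the set of all $m(P)-m(Q)$, $\deg m\leq 11$.

Use the affine coordinates to identify the generic fiber of ${\mathcal T}$ with $K^4$, and define a $K$-linear form $\lambda$ on it by
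\[ \lambda(\xi_1,\xi_2,\xi_3,\xi_4)=f_X(P)\,\xi_1+f_Y(P)\,\xi_2-f_X(Q)\,\xi_3-f_Y(Q)\,\xi_4 . \]
Let ${\mathcal N}\subset{\mathcal T}$ be the subbundle of local sections killed by $\lambda$.

\subsection{Moving the coefficients}

\begin{lemma} \label{lem:tau}
There is a $\Cc$-linear map $\tau:E\to H^0(B,{\mathcal T})$ such that $\lambda\circ\tau=-\Phi$. Furthermore $\tau(E)$ and $H^0(B,{\mathcal N})$ together span $K^4$ over $K$.
\end{lemma}

\begin{proof}
Let $\delta=u^im$ be a basis element of $E$. By algebraic independence, some $k_0$-derivation $\partial$ of $\Cc$ takes the value $1$ on the coordinate of $f$ along $\delta$ and the value $0$ on the other coordinates. Extend $\partial$ to $K$ by letting it vanish on $k_0(B)$.

Each local ring of $B$ is a localization of $\Cc\otimes_{k_0}R$ for some ring $R\subset k_0(B)$, and so is stable under $\partial$. As $Z$ is defined over $k_0$, the rule $\varphi\mapsto\partial(w^\ast\varphi)$, applied to local functions $\varphi$ on $Z$ defined over $k_0$, is a global section of ${\mathcal T}$. Call it $\tau(\delta)$. Its generic value is $(\partial x,\partial y,\partial x',\partial y')$. Applying $\partial$ to the equality $f(P)-f(Q)=0$ gives
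\[ \Phi(\delta)+\lambda(\tau(\delta))=0. \]
Extend $\tau$ to $E$ by linearity.

The affine group of the plane acts diagonally on $\Aa^2\times\Aa^2$. This action extends to $\Pp^4$ and preserves each $Z_\zeta$, so it lifts to $Z$. Consequently each complex affine vector field $\theta$ on the plane yields a global section $\xi_\theta=(\theta(P),\theta(Q))$ of ${\mathcal T}$. The derivative $\theta f$ of $f$ along $\theta$ lies in $E$, and $\lambda(\xi_\theta)=\Phi(\theta f)$. Hence
\[ \xi_\theta+\tau(\theta f)\in H^0(B,{\mathcal N}). \]
Since $P\neq Q$, an affine vector field with coefficients in $K$ can take arbitrary values at $P$ and $Q$. So the $\xi_\theta$ span $K^4$, and the second assertion follows.
\end{proof}

By lemma \ref{lem:tau}, the sheaf $\lambda({\mathcal T})\subset K$ has among its global sections all the elements $u^i(m(P)-m(Q))$ with $0\leq i\leq 4$ and $\deg m\leq 11$. It is therefore invertible, of degree $\geq 4\gamma+\deg w^\ast J$. So ${\mathcal N}$ has rank $3$ and (\ref{eq:J}) gives
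\begin{equation} \label{eq:upper}
\deg{\mathcal N}\leq -4\gamma-6h .
\end{equation}

\subsection{End of the proof of theorem \ref{thm:injection} (a)} \label{ssec:conclusion}
Extend $\Phi$ and $\tau$ to $K$-linear maps $\Phi_K:E\otimes_\Cc K\to K$ and $\tau_K:E\otimes_\Cc K\to K^4$. Set $\mu=\max(\gamma,2h)$.

\begin{lemma} \label{lem:syzygies}
The kernel of $\Phi_K$ is spanned over $K$ by elements $\sum_j\delta_j\otimes c_j$ such that the set $\{c_j\}$ has height $\leq\mu$.
\end{lemma}

\begin{proof}
The map $\Phi_K$ factors through the multiplication map from $E\otimes_\Cc K$ onto the space of polynomials of degree $\leq 11$ in $K[X,Y]$. The kernel of the multiplication map is spanned by the elements
\[ u^{i+1}m\otimes 1-u^im\otimes u\qquad (0\leq i\leq 3), \]
for which the height is $\gamma$. It remains to treat the polynomials $\varphi=\sum c_m m$ of degree $\leq 11$ with $\varphi(P)=\varphi(Q)$. We lift such a polynomial to $\sum m\otimes c_m$.

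Up to a constant, $\varphi$ vanishes at $P$ and $Q$. In suitable homogeneous coordinates on the plane, the ideals of these two points are $(L_0,L_1)$ and $(L_0,L_2)$. Their intersection $(L_0,L_1L_2)$ agrees with their product in all degrees $\geq 2$. Hence the polynomials $\varphi$ are spanned by $1$ and by the products
\[ m\,L\,L',\qquad \deg m\leq 9,\quad L\in\{X-x,\,Y-y\},\quad L'\in\{X-x',\,Y-y'\}. \]
The coefficients of such a product are sums, with signs, of products of two elements of $\{1,x,y,x',y'\}$. Their height is $\leq 2h$.
\end{proof}

Let $\xi$ be in the generic fiber of ${\mathcal N}$. By lemma \ref{lem:tau}, $\xi=\tau_K(\varepsilon)+\nu$ with $\varepsilon\in E\otimes_\Cc K$ and $\nu$ in the $K$-span of $H^0(B,{\mathcal N})$. Applying $\lambda$ gives $\Phi_K(\varepsilon)=0$. So this generic fiber has a basis $\xi^{(1)},\xi^{(2)},\xi^{(3)}$ each member of which is either in $H^0(B,{\mathcal N})$ or of the form $\sum_j c_j\tau(\delta_j)$ with $\{c_j\}$ of height $\leq \mu$.

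In both cases $\xi^{(i)}$ is a global section of ${\mathcal N}\otimes{\mathcal C}_i$ for some invertible sheaf ${\mathcal C}_i$ of degree $\leq\mu$, namely $\Oo_B$ or the sheaf generated by the $c_j$. The exterior product of the $\xi^{(i)}$ is then a non-zero section of $\det{\mathcal N}\otimes{\mathcal C}_1\otimes{\mathcal C}_2\otimes{\mathcal C}_3$. With (\ref{eq:upper}) we obtain
\[ 0\leq\deg{\mathcal N}+3\mu\leq -4\gamma-6h+3\max(\gamma,2h)<0, \]
a contradiction. \qed

\subsection{Proof of theorem \ref{thm:injection} (b)} \label{ssec:quartic}
Assume that $f\in K[X,Y]$ is injective of degree $d\leq 4$. For $v\in K^2\setminus\{0\}$, denote the derivative in the direction $v$ by $D_v$. Injectivity gives $D_vf\neq 0$, so $f_X$ and $f_Y$ are linearly independent over $K$, hence over $\overline K$. For $M\in K^2$ and $s\in K$, Taylor's formula reads
\[ f(M+sv)-f(M-sv)=\frac{s}{3}\,\big(6\,D_vf(M)+s^2D_v^3f(M)\big). \]
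So the subscheme
\[ S_v:\quad s^2D_v^3f(M)+6\,D_vf(M)=0 \]
of $\Aa^3$ has no $K$-point with $s\neq 0$.

If $d\leq 2$, a vector $v$ with $D_vf(0)=0$ gives a contradiction. Assume $d\geq 3$ and consider only the vectors $v$ with $D_v^df\neq 0$; this excludes finitely many directions. Then $D_vf$ has degree $d-1$ and $D_v^3f$ has degree $d-3$. By the density theorem (\S \ref{sec:appendix}), $S_v$ is not a geometrically rational surface.

Suppose $d=3$. The quadric $S_v$ must be geometrically reducible, so $D_vf$ is a square in $\overline K[X,Y]$. But the span of $f_X$ and $f_Y$ contains, up to scalars, at most two non-zero squares. This is a contradiction.

Suppose $d=4$. The polynomial $D_v^3f$, of degree $1$, does not divide $D_vf$, for otherwise $S_v$ would have $K$-points with $s=1$. So $S_v$ is a geometrically irreducible cubic surface. Not being geometrically rational, its projective closure is a cone. Write its equation as $s^2L+C_v=0$, where $L$ and $C_v$ are ternary forms of degrees $1$ and $3$. If $(s_0:p)$ is a vertex, then
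\[ 2s_0sL+s^2\partial_pL+\partial_pC_v=0. \]
Hence $s_0=0$ and $\partial_pC_v=0$. So the plane cubic $C_v=0$ consists of lines through the triple point $p$.

These cubics form infinitely many members of the pencil spanned by the homogenizations of $f_X$ and $f_Y$ in degree $3$. We claim that some point is triple on all members of the pencil. If the pencil has no fixed component, Bertini's theorem places the triple point of almost every $C_v$ in the finite base locus. One point is then triple on two members, hence on all.

Otherwise the fixed components are lines, different from the line at infinity. If there were only one, it would be defined over $K$ and $f$ would be constant on it. So there are at least two, and their intersection is the triple point of each $C_v$. This proves the claim.

The common triple point $p$ is unique, as otherwise all members of the pencil would be the same triple line. So $p$ is $K$-rational. If $p$ is an affine point, $f-f(p)$ is a quartic form in $M-p$, and $f(p+v)=f(p-v)$. If $p$ is at infinity, a linear change of variables gives $f_{XY}=f_{YY}=0$. Then $f=g(X)+aY$ with $a\in K$, which is not injective. \qed

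\section{Arbitrary fields of constants} \label{sec:general}

\subsection{Mixed relations}
In this subsection $k$ is algebraically closed, $K=k(B)$ is the function field of a smooth projective connected curve, and $n$ is odd.

\begin{lemma} \label{lem:three}
If $x,x'\in K$ satisfy $(x+j)^n=(x'+j)^n$ for $j=0,1,2$, then $x=x'$.
\end{lemma}

\begin{proof}
Assume $x'\neq x$. Then $x'+j=\zeta_j(x+j)$ for some $n$th roots of unity $\zeta_j\neq 1$, and so $x+j=(x'-x)/(\zeta_j-1)$. It follows that
\[ \frac{1}{\zeta_0-1}+\frac{1}{\zeta_2-1}=\frac{2}{\zeta_1-1}. \]
Reduce modulo a prime of $\Zz[\zeta_0,\zeta_1,\zeta_2]$ above $2$. As $n$ is odd, distinct $n$th roots of unity remain distinct. So the denominators remain non-zero and we obtain $\zeta_0=\zeta_2$. This gives $x=x+2$, a contradiction.
\end{proof}

Let ${\bf a}\in (K^\times)^6$. We call {\it mixed relation} for $({\bf a},n)$ an equality
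\[ \sum_{i=1}^m a_{j(i)}\,z_i^n=0\qquad (2\leq m\leq 12,\ z_i\in K^\times) \]
in which any $m-1$ of the terms are linearly independent over $k$ and the map $j:\{1,\ldots,m\}\to\{0,\ldots,5\}$ is not constant. These two conditions imply
\begin{equation} \label{eq:partial}
\sum_{i:\ j(i)=j(1)}z_i^n\neq 0 .
\end{equation}

\begin{lemma} \label{lem:mixed}
If there is no mixed relation for $({\bf a},n)$, then $f_{{\bf a},n}$ is injective over $K$.
\end{lemma}

\begin{proof}
Write $f_{{\bf a},n}=\sum_{j=0}^5a_jL_j^n$, where $L_0,\ldots,L_5$ are $X$, $X+1$, $X+2$, $Y$, $Y+1$, $Y+2$. Assume that $f_{{\bf a},n}$ takes the same value at two distinct points $P$ and $Q$. Let $V_j\subset K$ be the $k$-span of $a_jL_j(P)^n$ and $a_jL_j(Q)^n$. The six differences $a_jL_j(P)^n-a_jL_j(Q)^n\in V_j$ have sum $0$. By lemma \ref{lem:three} they are not all $0$. So the sum of the $V_j$ is not direct.

Extract a basis of each $V_j$ from its two generators. These bases together form a linearly dependent family of at most $12$ non-zero elements. A minimal dependent subfamily involves at least two indices $j$. The coefficients of its dependence relation are non-zero $n$th powers in $k$. Absorbing them into the $n$th powers gives a mixed relation.
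\end{proof}

\subsection{Proof of theorem \ref{thm:injection} (c)}
We may assume $k$ algebraically closed. Consider a mixed relation for $n=121$ and $a_j=T^j$, and let $h$ be the height of $\{z_1,\ldots,z_m\}$. The Wronskian inequality (\S \ref{sec:appendix}), with $g=0$ and $D=5\cdot\infty$, gives
\[ \big(121-m(m-2)\big)\,h\leq (m-1)(7-m). \]
If $7\leq m\leq 12$, the coefficient of $h$ is positive and the right-hand side is $\leq 0$. If $m\leq 6$, the coefficient is $\geq 97$ and the right-hand side is $\leq 9$. So $h=0$ and the $z_i$ are constant multiples of $z_1$. After division by $z_1^n$ the relation becomes a $k$-linear relation among $1,T,\ldots,T^5$, which is non-trivial by (\ref{eq:partial}). Hence there is no mixed relation and lemma \ref{lem:mixed} applies. \qed

\subsection{Proof of theorem \ref{thm:injection} (d)}
Let $t_1,\ldots,t_r$ be a transcendence basis of $K/k$. Replace $k$ by the algebraic closure of $k(t_2,\ldots,t_r)$ in $K$. Then $K=k(B)$ for a smooth projective geometrically connected curve $B$ over $k$, say of genus $g$. Fix an effective $k$-rational divisor $D$ of degree
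\[ e>133\,(23g+11). \]
We work over $\overline k$. The space $V=H^0(B,\Oo(D))$ has dimension $e+1-g$.

Assume that ${\bf a}\in (V\setminus\{0\})^6$ has a mixed relation with $n=253$. By the Wronskian inequality, the height $h$ of $\{z_1,\ldots,z_m\}$ satisfies
\[ h\leq h_0:=\left\lfloor\frac{11e+110g}{133}\right\rfloor. \]
Fix a point $b\in B(\overline k)$ and set $R=H^0(B,\Oo((h_0+g)b))$. Every invertible sheaf of degree $\geq g$ has a non-zero section. So we can multiply all the $z_i$ by a common factor and assume that they lie in $R$. By the choice of $e$,
\begin{equation} \label{eq:dimension}
12\dim R\leq 12(h_0+g+1)\leq\frac{132}{133}\,e+22g+12<\dim V .
\end{equation}

There are finitely many possibilities for $m$ and the map $j$. For each of them consider the locally closed set of all $({\bf z},{\bf a})\in R^m\times V^6$ satisfying $\sum_i a_{j(i)}z_i^n=0$ and (\ref{eq:partial}). On this set $a_{j(1)}$ is determined by ${\bf z}$ and the five other entries of ${\bf a}$. Its dimension is therefore at most $12\dim R+5\dim V$, which is $<6\dim V$ by (\ref{eq:dimension}).

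Consequently the tuples ${\bf a}$ having a mixed relation are not Zariski dense in $V^6$. As $k$ is infinite, some $k$-rational point ${\bf a}$ of $V^6$ has non-zero entries and no mixed relation. Then ${\bf a}\in K^6$, and by lemma \ref{lem:mixed}, $f_{{\bf a},253}$ is injective over $\overline k(B)$, hence over $K$. \qed

\section{Proof of the coding theorem} \label{sec:coding}

As in \cite{FR79}, the idea is to store a long sequence at the leaves of a binary tree, and to store a path in this tree by the previous level of the construction. The field operations compute the position of the leaf.

\subsection{The formulas}
Let $A_0(v,i,x)$ be
\[ \exists x_0\,\exists x_1\,\exists x_2\ \Big(v=\langle x_0,\langle x_1,x_2\rangle\rangle\ \wedge\ \bigvee_{j=0}^2\,(i=j\wedge x=x_j)\Big). \]
It satisfies (i), (ii), (iii). Assume that $A_n$ does, so that ``$j\in I_n$'' can be expressed with $A_n$. Let $A_{n+1}(v,i,x)$ say that there exists $w$ such that
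\vskip 1mm

\noindent
(1) $A_n(w,0,\langle v,0\rangle)$ holds,
\vskip 1mm

\noindent
(2) whenever $A_n(w,j,\langle t,r\rangle)$ holds and $j+1\in I_n$, there exist $y$ and $z$ such that $t=\langle y,z\rangle$ and
\[ A_n(w,j+1,\langle y,2r\rangle)\ \vee\ A_n(w,j+1,\langle z,2r+1\rangle), \]

\noindent
(3) whenever $A_n(w,j,\langle t,r\rangle)$ holds and $j+1\notin I_n$, we have $t=x$ and $r=i$.
\vskip 1mm

By the properties of $A_n$ and the injectivity of $\langle\ ,\ \rangle$, this means that there is a sequence $(t_j,r_j)$, $0\leq j\leq N_n$, from $(v,0)$ to $(x,i)$, each step of which has one of the two forms
\[ (\langle y,z\rangle,r)\mapsto (y,2r),\qquad (\langle y,z\rangle,r)\mapsto(z,2r+1). \]
Then $i$ is the integer whose $N_n$ binary digits record the successive choices. So $0\leq i\leq 2^{N_n}-1=N_{n+1}$, which is (i). The characteristic being $0$, the element $i$ determines these choices. By injectivity, they and $v$ determine $x$. This is (ii).

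For (iii), put the values of $F:I_{n+1}\to K$ in order at the leaves of the complete binary tree of depth $N_n$. Label a node whose children have labels $y$ and $z$ by $\langle y,z\rangle$, and take for $v$ the label of the root.

\subsection{Their length}
The formula $A_{n+1}$ is obtained by substituting $A_n$ for a ternary predicate $R$ in a formula that does not depend on $n$. A standard device (see \cite{FR79}) rewrites this fixed formula so that $R$ occurs only once. Put it in prenex form, with matrix $\Psi(R({\bf t}_1),\ldots,R({\bf t}_s))$, where the ${\bf t}_l$ are triples of terms. The matrix is equivalent to
\begin{multline*}
\exists b_1\cdots\exists b_s\ \Big[\Psi(b_1=0,\ldots,b_s=0)\ \wedge\\
\forall{\bf y}\,\forall b\ \Big(\bigvee_{l=1}^s({\bf y}={\bf t}_l\wedge b=b_l)\rightarrow\big(R({\bf y})\leftrightarrow b=0\big)\Big)\Big],
\end{multline*}
where $b$, the $b_l$ and the entries of ${\bf y}$ are new variables. Finally replace $R({\bf y})$ by
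\[ \forall v\,\forall i\,\forall x\ \big((v,i,x)={\bf y}\rightarrow R(v,i,x)\big). \]
Now $A_{n+1}$ is the string $A_n$, with no renaming of variables, placed between two fixed strings. The assertions on length, computability and atomic formulas follow. \qed

\section{Appendix: three classical results} \label{sec:appendix}

The first one is a function field form of Cartan's theorem \cite{Car33}; see \cite{BM86}, \cite{Vol85}. We recall its proof because we need the constants.

\vskip 2mm
\noindent
{\bf Wronskian inequality.} {\it Let $B$ be a smooth projective connected curve of genus $g$ over an algebraically closed field $k$, and $D$ a divisor of degree $e$. Let $2\leq m\leq n$. Let $b_1,\ldots,b_m\in H^0(B,\Oo(D))$ and $z_1,\ldots,z_m\in k(B)$ satisfy $\sum_i b_iz_i^n=0$, with any $m-1$ of the terms linearly independent over $k$. Then the height $h$ of $\{z_1,\ldots,z_m\}$ satisfies}
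\[ \big(n-m(m-2)\big)\,h\leq (m-1)\,e+(m-1)(m-2)(g-1). \]

\begin{proof}
View the $z_i$ as sections, with no common zero, of the invertible sheaf ${\mathcal M}$ of degree $h$ that they generate. The terms $b_iz_i^n$ are sections of ${\mathcal L}=\Oo(D)\otimes{\mathcal M}^{n}$. The Wronskian $\mathcal W$ of $m-1$ of them is a non-zero section of
\[ {\mathcal L}^{m-1}\otimes\Omega_B^{(m-1)(m-2)/2}. \]
Up to sign it does not depend on the omitted term. At a given point, omit a term for which $z_i$ does not vanish. The derivatives of order $\leq m-2$ of another term $b_jz_j^n$ vanish there to order $\geq(n-m+2)\ord(z_j)$. Hence $\ord({\mathcal W})\geq (n-m+2)\sum_{j=1}^m\ord(z_j)$ at every point. Summing over $B$ gives
\[ m(n-m+2)\,h\leq (m-1)(e+nh)+(m-1)(m-2)(g-1), \]
which is the inequality.
\end{proof}

The second one combines \cite{GHS03} with a theorem of Koll\'ar, Miyaoka and Mori \cite[IV.6.10]{Kol96}. We only use it for geometrically rational surfaces.

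\vskip 2mm
\noindent
{\bf Density theorem.} {\it Let $K$ be the function field of a complex curve and $S$ a geometrically integral $K$-variety with a rationally connected smooth projective model. Then $S(K)$ is Zariski dense in $S$.}
\vskip 2mm

The third one is a special case of \cite{HS65}, together with the quadratic simulation of several tapes by one.

\vskip 2mm
\noindent
{\bf Time hierarchy theorem.} {\it There exist a set $\Lambda$ of words in the letters $1,2$, an integer $\ell_0\geq 1$ and a machine $M$ with one tape, infinite to the right, such that $M$ decides $\Lambda$ in at most $\tow(\ell+\ell_0)$ steps on words of length $\ell$, while no algorithm decides $\Lambda$ in time $O(\tow(\ell))$.}

\end{document}
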